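\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[A compactness criterion for resonant collisions]{A necessary and sufficient condition\\ for the compactness of the linearized Boltzmann operator\\ with resonant collisions}
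\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the integral part $K$ of the linearized Boltzmann operator for a polyatomic gas with resonant collisions is bounded or compact in $L^2$. For regular energy laws, and cross sections depending on the relative speed, the deflection angle and the total internal energy, we give an explicit necessary and sufficient condition. It requires no pointwise bound and no product structure. It yields the exact range of exponents for power-type cross sections, and shows that compactness fails in the critical case left aside by Borsoni, Boudin and Salvarani. For arbitrary cross sections, we characterize the compactness of the gain and loss parts by means of one-dimensional operators. We also obtain a complete criterion in the monatomic case.
\end{abstract}

\maketitle

\section{Introduction}

Under an angular cut-off, the linearized Boltzmann operator is the difference of an integral operator $K$ and a multiplication operator. Its Fredholm theory rests on the compactness of $K$, which goes back to Hilbert \cite{Hil} for hard spheres. Grad \cite{Grad} extended this property to cut-off hard potentials by estimating the kernel of $K$, and further cut-off potentials were treated by Drange \cite{Dra}. Mouhot and Strain \cite{MS} used kernel estimates to study the operator without cut-off. Levermore and Sun \cite{LS} weakened Grad's assumption to an integrability condition, for the operator divided by the collision frequency and acting in weighted spaces. Mixtures with different masses were handled in \cite{BGPS}.

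A polyatomic molecule also carries an internal energy, whose admissible values are described by a measure called the energy law \cite{BBG}. Compactness was proved by Bernhoff \cite{Be1} for discrete energy levels. For a continuous energy with Borgnakke--Larsen collisions, it is due to Bernhoff \cite{Be2} and to Brull, Shahine and Thieullen \cite{BST}. These results are surveyed in \cite{BBCG}.

We are concerned with resonant collisions, which conserve the kinetic and internal energies separately. The model comes from Boudin, Rossi and Salvarani \cite{BRS}. The closest work to ours is that of Borsoni, Boudin and Salvarani \cite{BBS,BBSc}. They proved that $K$ is compact when the cross section is bounded by a product of a kinetic factor and an internal factor, each with prescribed power behaviour. Their result is revisited for power energy laws in \cite{BBCG}. It covers the cross sections of Gamba and Pavi\'c-\v{C}oli\'c \cite{GP} with exponent $\gamma<2$, and leaves out the critical value $\gamma=2$.

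All these compactness theorems give sufficient conditions. Our aim is to find the exact one. Theorem~\ref{th:main} does so for cross sections depending on the internal energies through their sum. The condition is that certain averages of the cross section, taken over a fixed family of cells, tend to zero. When the density of the energy law stays away from zero at the origin, as for diatomic molecules, a second condition appears, of the type found by C.~Fefferman for Hankel matrices. Theorem~\ref{th:red} treats arbitrary cross sections. As far as we know, the criterion is new for monatomic gases as well.

As in \cite{BBS}, we separate the velocity from the internal energy, and our velocity variables are a variant of those of \cite{Grad,BBS}. We do not estimate the velocity kernel pointwise, however. We show that collisions with a given relative speed and angle act essentially on one spherical shell of velocities, and we estimate this action from above and below. The internal part is a weighted inequality of Hardy type, in the spirit of \cite{Muck}. Finally, a rearrangement inequality shows that the loss part cannot cancel the gain part on monotone test functions, which gives necessity.

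Section~\ref{S:model} presents the model. The results are stated in Section~\ref{S:main} and proved in Section~\ref{S:proof}. The appendices contain the monatomic criterion, examples showing that the statements cannot be simplified, and two auxiliary lemmas.

\section{Resonant collision model}\label{S:model}

The state of a molecule is a pair $(v,I)\in\R^3\times\R_+$. We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Unless power-type cross sections are being discussed, $C$ depends only on the energy law.

\subsection*{Molecule model}
The energy law is $\dd\mu(I)=\varphi(I)\,\dd I$.

\begin{definition}
The law is \emph{moderate} if there is $\beta>-1$ such that $\varphi(I)\approx I^\beta$ on $(0,1]$ and if, for every $\eps>0$,
\[
C_\eps^{-1}e^{-\eps I}\le\varphi(I)\le C_\eps e^{\eps I},\qquad I\ge1 .
\]
It is \emph{regular} if moreover $\varphi(I)\le C_\eps e^{\eps|I-J|}\varphi(J)$ for all $I,J\ge1$ and $\eps>0$.
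\end{definition}

All laws below are moderate. This includes the admissible laws of \cite{BBS}, defined by the existence of $\beta_1,\beta_2\ge0$ such that, for every $a>0$,
\begin{equation}\label{eq:adm}
\varphi(I)\approx I^{\beta_1}\ \text{ on }(0,1],\qquad C_a^{-1}I^{\beta_2-a}\le\varphi(I)\le CI^{\beta_2}\ \text{ on }[1,\infty).
\end{equation}
The main examples of regular laws are those satisfying
\begin{equation}\label{eq:powerlaw}
\varphi(I)\approx I^{\beta_1}\ \text{ on }(0,1],\qquad \varphi(I)\approx I^{\beta_2}\ \text{ on }[1,\infty),\qquad\beta_1,\beta_2>-1 .
\end{equation}
For $E>0$, we set
\[
\Psi(E)=\int_0^E\varphi(I)\varphi(E-I)\,\dd I,\qquad
\dd p_E(I)=\frac{\varphi(I)\varphi(E-I)}{\Psi(E)}\one_{0<I<E}\,\dd I .
\]
The probability measure $p_E$ is symmetric about $E/2$. We have $\Psi(E)\approx E^{2\beta+1}$ for $E\le1$, and $C_\eps^{-1}e^{-\eps E}\le\Psi(E)\le C_\eps e^{\eps E}$ for $E\ge1$.

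\subsection*{Microscopic dynamics}
For two colliding states $(v,I)$ and $(v_*,I_*)$, put $V=(v+v_*)/2$, $v-v_*=\rho\,\Theta$ with $\Theta\in\Sb^2$, and $E=I+I_*$. The outcome of a resonant collision is
\[
v'=V+\frac\rho2\sigma,\qquad v'_*=V-\frac\rho2\sigma,\qquad I'\in(0,E),\qquad I'_*=E-I',
\]
with $\sigma\in\Sb^2$. We denote by $\theta\in[0,\pi]$ the angle between $\Theta$ and $\sigma$.

\subsection*{Assumptions on the cross section}
A cross section is a measurable function $B\ge0$ such that
\begin{equation}\label{eq:sym}
B(\rho,\theta,I,I_*,I')=B(\rho,\theta,I_*,I,I'_*)=B(\rho,\theta,I',I'_*,I).
\end{equation}
We say that $B$ is \emph{of invariant type} if $B=B(\rho,\theta,E)$. In that case \eqref{eq:sym} is automatic. Our only standing assumption on the size of $B$ is the cut-off condition \eqref{eq:cutoff} below.

\subsection*{Kinetic operator, equilibria}
The collision operator is
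\[
Q(f,f)(v,I)=\int\big(f'f'_*-ff_*\big)\,B\;\dd p_E(I')\,\dd\sigma\,\dd v_*\,\dd\mu(I_*).
\]
This is the micro-reversible form of the model, see the corrigendum \cite{BBSc} and \cite[Section 2.2]{BBCG}. In \cite{BBS}, the integration is against $\dd\mu(I')$, so the cross section of that paper is our $B\varphi(I'_*)/\Psi(E)$. The assumption made there reads
\begin{equation}\label{eq:BBS}
B\,\frac{\varphi(I'_*)}{\Psi(E)}\le C\Big((\rho^2+\rho^{-1})\sin\theta+\rho+\rho^{-\delta_1}+(\sin\theta)^{-\delta_2}\Big)\frac{E^{\gamma/2}}{\mu[0,E]},
\end{equation}
with $\delta_1\in[0,1)$, $\delta_2\in[0,\frac12)$ and $\gamma\in[0,2)$.

We linearize around a Maxwellian with a kinetic and an internal temperature. Translating $v$ and rescaling $v$ and $I$ separately preserves the collision rules and the classes of laws above. Up to a constant factor, we may thus take
\[
\M(v,I)=M(v)\,e^{-I},\qquad M(v)=e^{-|v|^2/2}.
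\]

\section{Main results}\label{S:main}

The linearized operator is $K-\bar\nu\,\mathrm{Id}$, where $\bar\nu=\int\M_*B\,\dd p_E(I')\,\dd\sigma\,\dd v_*\,\dd\mu(I_*)$ and, for $g=\M^{1/2}f$,
\[
Kg=\M^{1/2}\int\big(f'+f'_*-f_*\big)\,\M_*\,B\;\dd p_E(I')\,\dd\sigma\,\dd v_*\,\dd\mu(I_*).
\]
We assume throughout that
\begin{equation}\label{eq:cutoff}
\int\bar\nu\,\M\,\dd v\,\dd\mu(I)<\infty .
\end{equation}
This loses nothing: since $K\M^{1/2}=\bar\nu\M^{1/2}$, condition \eqref{eq:cutoff} holds as soon as $K$ maps $\M^{1/2}$ into $L^2(\dd v\,\dd\mu)$. It means that the measure
\[
\dd\lambda=\M\M_*B\;\dd p_E(I')\,\dd\sigma\,\dd v\,\dd v_*\,\dd\mu(I)\,\dd\mu(I_*)
\]
is finite. We write $K=K^+-K^-$, where, for $g_i=\M^{1/2}f_i$ with $f_i$ bounded,
\begin{equation}\label{eq:forms}
\langle K^+g_1,g_2\rangle=\int(f_1'+f'_{1*})f_2\,\dd\lambda,\qquad
\langle K^-g_1,g_2\rangle=\int f_{1*}f_2\,\dd\lambda .
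\end{equation}
In the notation of \cite{BBS}, $K^+=K_2+K_3$ and $K^-=-K_1$. Norms, possibly infinite, and compactness refer to the extension of these densely defined forms to $L^2(\dd v\,\dd\mu)$.

We now introduce the cells. For the velocity variables and $n\in\mathbb N=\{0,1,\dots\}$, let
\[
r(\rho,\theta)=\rho\sqrt{1-\tfrac34\sin^2\tfrac\theta2}\in\left[\tfrac\rho2,\rho\right],\qquad S_n=\{(\rho,\theta):n\le r(\rho,\theta)<n+1\}.
\]
With $B^s(\rho,\theta,I,I_*,I')=B(\rho,\theta,I,I_*,I')+B(\rho,\pi-\theta,I,I_*,I'_*)$, define
\begin{align*}
w_n&=\frac1{(1+n)^2}\iint_{S_n}B^s\,e^{-\frac18\rho^2\sin^2\frac\theta2}\,\rho^2\sin\theta\,\dd\rho\,\dd\theta,\\
z_n&=\frac1{(1+n)^2}\int_{2n}^{2n+2}\!\!\int_0^\pi B\,e^{-\frac18\rho^2}\rho^2\sin\theta\,\dd\theta\,\dd\rho .
\end{align*}
These are functions of $(I,I_*,I')$, and of $E$ alone if $B$ is of invariant type. For the internal energy and $j\in\mathbb Z$, let
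\[
\Delta_j=\begin{cases}[2^{j-1},2^j)&\text{if }j\le0,\\ [j,j+1)&\text{if }j\ge1,\end{cases}
\qquad
\omega(E)=\begin{cases}\varphi(E)&\text{if }E<1,\\ \varphi(E)/\Psi(E)&\text{if }E\ge1,\end{cases}
\]
and let $d_j$ be the length of $\Delta_j$. For a function $w\ge0$ of $E$, set
\[
a_j(w)=\int_{\Delta_j}w\,\omega\,\dd E,\qquad a_j^*(w)=d_j\esssup_{\Delta_j}w\,\omega,\qquad
\F(w)=\sup_{t>0}\bigg[\sum_{k\ge1}\Big(\int_{kt}^{(k+1)t}w\,\dd E\Big)^2\bigg]^{1/2}.
\]
If $B$ is of invariant type, we put $a_{n,j}=a_j(w_n)$ and $a_{n,j}^*=a_j^*(w_n)$. The $a_{n,j}$ are finite by \eqref{eq:cutoff}. For $0<\eps\le1$, we also put
\[
F(\eps)=\sup_n\F\big(z_n\one_{(0,\eps)}\big)\ \text{ if }\beta=0,\qquad F(\eps)=0\ \text{ if }\beta>0 .
\]

\begin{theorem}\label{th:main}
Let the energy law be regular and let $B$ be of invariant type.
\begin{enumerate}
\item[(i)] If $\beta\ge0$, then $\|K\|\approx\sup_{n,j}a_{n,j}+F(1)$. Moreover, $K$ is compact if and only if
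\[
\lim_{n+|j|\to\infty}a_{n,j}=0\qquad\text{and}\qquad\lim_{\eps\to0}F(\eps)=0 .
\]
\item[(ii)] For every $\beta>-1$, we have $\sup a_{n,j}\lesssim\|K\|\lesssim\sup a^*_{n,j}$. If $K$ is compact, then $a_{n,j}\to0$ as $n+|j|\to\infty$. If the $a_{n,j}^*$ are finite and tend to $0$, then $K^+$, $K^-$ and $K$ are compact.
\end{enumerate}
\end{theorem}

For general cross sections, we use operators acting on the internal energy only. Let
\[
k_E(I)=\sqrt{\frac{\varphi(I)}{\Psi(E)}}\;\varphi(E-I)\,e^{-(E-I)/2}\,\one_{I<E},
\]
and let $A_n$ and $H_n$ be the operators on $L^2(\R_+,\dd I)$ with kernels
\begin{align*}
A_n(I,J)&=\int_{\max(I,J)}^\infty w_n(I,E-I,J)\,k_E(I)k_E(J)\,\dd E,\\
H_n(I,J)&=\sqrt{\varphi(I)\varphi(J)}\,e^{-(I+J)/2}\int z_n(I,J,I')\,\dd p_{I+J}(I').
\end{align*}

\begin{theorem}\label{th:red}
Let the energy law be moderate.
\begin{enumerate}
\item[(i)] For every cross section, $\|K^+\|\approx\sup_n\|A_n\|$, and $K^+$ is compact if and only if every $A_n$ is compact and $\|A_n\|\to0$. The same holds for $K^-$ and the operators $H_n$.
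\item[(ii)] If $\beta\ge0$ and $B$ is of invariant type, then $K$ is compact if and only if both $K^+$ and $K^-$ are.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:red} applies to all the laws \eqref{eq:adm}. When $B$ is not of invariant type, it gives only a sufficient condition for $K$ itself. Appendix~\ref{A:ex} shows that assertion (ii) is then false, and that the compactness problem for $K$ contains the one for an arbitrary nonnegative symmetric kernel on an interval. For $-1<\beta<0$, a range outside \eqref{eq:adm}, Theorem~\ref{th:main} is a characterization only when $a^*_{n,j}\lesssim a_{n,j}$.

Let us turn to concrete cross sections. For an angular factor $b\ge0$, put
\[
\Lambda(t)=\int_0^{\min(t,\pi)}\big(b(\theta)+b(\pi-\theta)\big)\sin\theta\,\dd\theta .
\]

\begin{corollary}\label{cor:power}
Assume \eqref{eq:powerlaw}, and let $B=\rho^\alpha\,b(\theta)\,E^{\gamma/2}$ with $0<\Lambda(\pi)<\infty$, $\alpha>-3$ and $\gamma>-4(\beta_1+1)$, which is what \eqref{eq:cutoff} requires. Then $K$ is compact if and only if
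\begin{equation}\label{eq:range}
\Lambda(t)=o(t^\alpha)\ \text{ as }t\to0\qquad\text{and}\qquad-2(\beta_1+1)<\gamma<2(\beta_2+1).
\end{equation}
It is bounded if and only if $\Lambda(t)=O(t^\alpha)$ and $-2(\beta_1+1)\le\gamma\le2(\beta_2+1)$.
\end{corollary}

Thus every integrable angular factor is allowed when $\alpha\le0$, but not when $\alpha>0$. For $b=(\sin\theta)^{-s}$, the exact kinetic range is $\alpha>-3$, $s<2$, $\alpha+s<2$. For power energy laws, we make no claim of novelty about the sufficiency of the range of $\gamma$, see \cite{BBCG}.

\begin{corollary}\label{cor:total}
Assume \eqref{eq:powerlaw}, and let $B\approx(\rho^2+E)^{\gamma/2}$ be of invariant type. Then $K$ is compact if and only if
\[
-(2\beta_1+5)<\gamma<2\min(1,\beta_2+1).
\]
If $\gamma=2$ and $\beta_2\ge0$, then $K$ is bounded and not compact.
\end{corollary}

This applies to $B=\rho^\gamma+E^{\gamma/2}$ with $\gamma>0$, the form used in \cite{GP}. So the critical case excluded in \cite{BBS} is a true exception.

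\begin{corollary}\label{cor:dom}
Assume \eqref{eq:adm}. Let $B$ be any cross section bounded by a finite sum of terms $\rho^\alpha b(\theta)E^{\gamma/2}$, each satisfying $\alpha>-3$, $\Lambda(\pi)<\infty$ and \eqref{eq:range}. Then $K$ is compact. In particular, this holds under \eqref{eq:BBS}.
\end{corollary}

\section{Proof of the main results}\label{S:proof}

We identify $g\in L^2(\dd v\,\dd\mu)$ with $G=\sqrt\varphi\,g\in L^2(\dd v\,\dd I)$. The forms $K^\pm$ are nonnegative on nonnegative functions, so by monotone convergence they can be tested on all nonnegative functions in $L^2$. We write $\Pi_\eps$ for the multiplication by $\one_{I<\eps}$.

\subsection{Kernel form of $K^+$ and $K^-$}

Let $\dd e$ be the rotation-invariant probability measure on orthonormal pairs $(e_1,e_2)$. Put
\[
P=\rho\sin\tfrac\theta2,\qquad y_\pm=\rho\cos\tfrac\theta2\;e_1\pm\tfrac P2\,e_2,
\]
so that each of $y_\pm$ is uniformly distributed on the sphere of radius $r(\rho,\theta)$. For functions $\phi_1,\phi_2$ on $\R^3$, define
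\[
T_{\rho,\theta}(\phi_1,\phi_2)=\iint\phi_1(\xi+y_-)\,\phi_2(\xi+y_+)\,M(\xi)\,\dd\xi\,\dd e .
\]
We consider the measures $\mm^+=\rho^2\sin\theta\,\dd\rho\,\dd\theta$ and $\mm^-=\rho^2\dd\rho\otimes\delta_{\theta=\pi}$. Given $\mm\in\{\mm^+,\mm^-\}$ and $\kappa\ge0$, we set
\begin{align}
\T(G_1,G_2)&=\int T_{\rho,\theta}\big(G_1(\cdot,J),G_2(\cdot,I)\big)\,\kappa(\rho,\theta,I,J)\,\dd\mm\,\dd I\,\dd J,\label{eq:T}\\
\A_n(I,J)&=\frac1{(1+n)^2}\int_{S_n}\kappa(\rho,\theta,I,J)\,\dd\mm .\nonumber
\end{align}

\begin{proposition}\label{prop:form}
The form $K^+$ is of the type \eqref{eq:T} with $\mm=\mm^+$ and $\A_n=8\pi^2A_n$. The form $K^-$ is of the type \eqref{eq:T} with $\mm=\mm^-$ and $\A_n=8\pi^2H_n$.
\end{proposition}

\begin{proof}
The map $(\sigma,I')\mapsto(-\sigma,E-I')$ preserves $\dd\sigma\,\dd p_E(I')$ and exchanges the two outgoing states. Hence $\langle K^+g_1,g_2\rangle$ is the integral of $f_1'f_2$ against $\lambda$, with $B$ replaced by $B^s$. Write $J=I'$. Since $\M\M_*=\M'\M'_*$,
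\[
f_1'f_2\,\M\M_*\,\frac{\varphi(I)\varphi(I_*)\varphi(J)\varphi(E-J)}{\Psi(E)}=G_1(v',J)\,G_2(v,I)\,\sqrt{M_*M'_*}\;k_E(I)k_E(J).
\]
Now write $\Theta=\cos\frac\theta2\,e_1+\sin\frac\theta2\,e_2$ and $\sigma=\cos\frac\theta2\,e_1-\sin\frac\theta2\,e_2$, and let $\xi=V-\frac\rho2\cos\frac\theta2\,e_1$. Then
\[
v=\xi+y_+,\qquad v'=\xi+y_-,\qquad v_*=\xi-\tfrac P2e_2,\qquad v'_*=\xi+\tfrac P2e_2 .
\]
Therefore $\sqrt{M_*M'_*}=M(\xi)e^{-P^2/8}$. Also $\dd v\,\dd v_*\,\dd\sigma=8\pi^2\,\dd\xi\,\dd e\,\dd\mm^+$. This gives \eqref{eq:T} with
\[
\kappa=8\pi^2e^{-P^2/8}\int B^s(\rho,\theta,I,E-I,J)\,k_E(I)k_E(J)\,\dd E .
\]
For $K^-$, write $J=I_*$. We have $\sqrt{MM_*}=M(V)e^{-\rho^2/8}$, and $(v,v_*)=(V+y_+,V+y_-)$ when $y_\pm$ are taken with the angle $\pi$ and $e_2=\Theta$. This gives \eqref{eq:T} with
\[
\kappa=8\pi^2e^{-\rho^2/8}\sqrt{\varphi(I)\varphi(J)}\,e^{-(I+J)/2}\iint B(\rho,\theta',I,J,I')\sin\theta'\,\dd\theta'\,\dd p_{I+J}(I').
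\]
We conclude by noting that $r(\rho,\pi)=\rho/2$.
\end{proof}

\subsection{The velocity part}

Let $\|\phi\|_n^2=\int|\phi(v)|^2e^{-||v|-n|}\,\dd v$, so that $\sum_n\|\phi\|_n^2\lesssim\|\phi\|^2_{L^2}$. We also introduce the bounded nondecreasing function
\[
\chi_n(s)=\one_{s\ge n-1}\exp\big(\tfrac14\min(s,n+2)^2\big),
\]
and we let $u_n$ be $M^{1/2}\chi_n(|v|)$ divided by its $L^2$ norm.

\begin{lemma}\label{lem:vel}
For $(\rho,\theta)\in S_n$,
\[
|T_{\rho,\theta}(\phi_1,\phi_2)|\lesssim\frac{\|\phi_1\|_n\|\phi_2\|_n}{(1+n)^2}\qquad\text{and}\qquad T_{\rho,\theta}(u_n,u_n)\gtrsim\frac1{(1+n)^2}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $|T_{\rho,\theta}(\phi_1,\phi_2)|^2\le\prod_{i}\int|\phi_i|^2M_r\,\dd v$, where
\[
M_r(v)=\frac1{4\pi}\int_{\Sb^2}M(v-r\sigma)\,\dd\sigma=e^{-(|v|-r)^2/2}\,\frac{1-e^{-2r|v|}}{2r|v|}\lesssim\frac{e^{-(|v|-r)^2/2}}{1+r|v|}.
\]
Separating the cases $|v|\ge r/2$ and $|v|<r/2$, we see that $(1+r)^2\lesssim(1+r|v|)(1+||v|-r|)^2$. As $|r-n|\le1$, it follows that $M_r(v)\lesssim(1+n)^{-2}e^{-||v|-n|}$, which proves the first bound.

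The function $M^{1/2}\chi_n(|v|)$ vanishes for $|v|<n-1$, equals $1$ for $n-1\le|v|\le n+2$, and is at most $e^{-(|v|-n-2)}$ beyond. Its norm is thus $\lesssim1+n$. If $|\xi|\le1$, then $|\xi+y_\pm|\in[n-1,n+2]$. Restricting the integral to such $\xi$ gives the second bound.
\end{proof}

\begin{proposition}\label{prop:red}
Every form \eqref{eq:T} satisfies $\|\T\|\approx\sup_n\|\A_n\|$. It is compact if and only if every $\A_n$ is compact and $\|\A_n\|\to0$.
\end{proposition}

\begin{proof}
Put $\Gamma_{i,n}(I)=\|G_i(\cdot,I)\|_n$. Lemma~\ref{lem:vel} gives
\begin{equation}\label{eq:upper}
|\T(G_1,G_2)|\lesssim\sum_n\langle\A_n\Gamma_{1,n},\Gamma_{2,n}\rangle\lesssim\sup_n\|\A_n\|\;\|G_1\|\,\|G_2\|.
\end{equation}
Conversely, consider the isometry $U_n\psi=u_n\otimes\psi$. The kernel of $U_n^*\T U_n$ satisfies
\begin{equation}\label{eq:lower}
\int T_{\rho,\theta}(u_n,u_n)\,\kappa\,\dd\mm\gtrsim\A_n(I,J).
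\end{equation}
Hence $\|\A_n\|\lesssim\|U_n^*\T U_n\|\le\|\T\|$.

Suppose that $\T$ is compact. Then so is $\A_n$, by \eqref{eq:lower} and Lemma~\ref{lem:pos}. Since $u_n$ is supported in $\{|v|\ge n-1\}$, the operators $U_n^*$ tend to $0$ strongly. Thus $\|U_n^*\T\|\to0$, and $\|\A_n\|\to0$.

Suppose now that the $\A_n$ are compact and tend to $0$. Let $\T^N$ and $\A_n^N$ correspond to $\kappa^N=\min(\kappa,N)\one_{\rho,I,J\le N}$. By Lemma~\ref{lem:pos}, $\|\A_n-\A_n^N\|\to0$ as $N\to\infty$, for each $n$. The convergence is uniform in $n$, because $\|\A_n-\A_n^N\|\le\|\A_n\|$. By \eqref{eq:upper}, $\T^N\to\T$ in norm.

It remains to see that $\T^N$ is compact. In terms of $P$,
\begin{equation}\label{eq:mP}
\mm^+=4P\,\one_{P<\rho}\,\dd P\,\dd\rho,\qquad\mm^-=P^2\,\dd P .
\end{equation}
So, on $\{\rho\le N\}$, the image of $\dd\mm\,\dd e$ under the map to $Pe_2\in\R^3$ has a density at most $C_N|x|^{-1}\one_{|x|\le N}$. With $v=\xi+y_+$, we have $v'=\xi+y_-=v-Pe_2$ and $M(\xi)\le C_Ne^{-|v|}$. Therefore $\T^N$ is the integral of $G_1(v',J)G_2(v,I)$ against a positive measure which is bounded by
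\[
C_N\,e^{-|v|}\,|v-v'|^{-1}\,\one_{|v-v'|,I,J\le N}\;\dd v\,\dd v'\,\dd I\,\dd J .
\]
This density is square integrable, so $\T^N$ is a Hilbert--Schmidt operator.
\end{proof}

Propositions~\ref{prop:form} and \ref{prop:red} prove Theorem~\ref{th:red}(i).

\subsection{The internal energy part}

For a function $w\ge0$ of $E$, let $A[w]$ and $H[w]$ have the kernels
\[
\int w(E)\,k_E(I)k_E(J)\,\dd E\qquad\text{and}\qquad w(I+J)\sqrt{\varphi(I)\varphi(J)}\,e^{-(I+J)/2}.
\]
If $B$ is of invariant type, then $A_n=A[w_n]$ and $H_n=H[z_n]$. Note that $A[w]$ is symmetric, and that $\langle A[w]\psi,\psi\rangle=\int w(E)\langle k_E,\psi\rangle^2\,\dd E$.

\begin{lemma}\label{lem:up}
Let $c_j=a_j^*(w)$ for all $j$ or, provided that $\beta\ge0$, let $c_j=a_j(w)$ for all $j$. Assume that these numbers are finite.
\begin{enumerate}
\item[(a)] If the law is regular, or if $w$ vanishes on $[1,\infty)$, then $\|A[w]\|\lesssim\sup_jc_j$.
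\item[(b)] We have $\|H[w]\|\lesssim\sup_jc_j$, unless $\beta=0$ and $c_j=a_j(w)$. In that case, $\|H[w\one_{[\eps,\infty)}]\|\le C_\eps\sup_jc_j$ for every $\eps>0$.
\item[(c)] If $\beta\ge0$ and $j\ge1$, then $H[w\one_{\Delta_j}]$ and $\Pi_1A[w\one_{\Delta_j}]\Pi_1$ are compact, with norms $\lesssim e^{-j/4}a_j(w)$.
\end{enumerate}
If $c_j\to0$ as $|j|\to\infty$, the operators estimated in {\rm(a)} and {\rm(b)} are compact.
\end{lemma}

\begin{proof}
Let $\ell(x)=\min(x,1)^\beta$. Note that $\varphi(x)\approx\ell(x)\varphi(\max(x,1))$ and that $a_j(w)\le a_j^*(w)$.

\smallskip
\noindent\emph{Proof of {\rm(a)}.} For $0<I<E$, $E\in\Delta_j$ and $s=E-I$, we claim that
\begin{equation}\label{eq:kE}
k_E(I)\lesssim\omega(E)^{1/2}\,d_j^{-1/2}\,\ell(I/d_j)^{1/2}\,\ell(s/d_j)\,e^{-s/4}.
\end{equation}
For $j\le0$, this follows from $E\approx d_j$ and $k_E(I)\approx I^{\beta/2}s^\beta E^{-\beta-1/2}$. For $j\ge1$, we have $d_j=1$, and regularity gives $\varphi(I)\lesssim\ell(I)e^{s/4}\varphi(E)$ and $\varphi(s)\lesssim\ell(s)e^{s/8}$, whence \eqref{eq:kE}.

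Let $\psi_i=\psi\one_{\Delta_i}$. If $E\in\Delta_j$, only the indices $i\le j$ contribute to $\langle k_E,\psi\rangle$. Let us show that, for some $q\in(0,1)$ depending on $\beta$,
\begin{equation}\label{eq:block}
\int_{\Delta_j}w(E)\langle k_E,\psi_i\rangle^2\,\dd E\lesssim c_j\,q^{2(j-i)}\|\psi_i\|^2,\qquad i\le j .
\end{equation}
Suppose first that $\beta\ge0$, or that $i\le j-2$, in which case $s\ge d_j/2$. Then $\ell(s/d_j)\lesssim1$, and \eqref{eq:kE} yields
\[
\|k_E\|_{L^2(\Delta_i)}^2\lesssim\omega(E)\,(d_i/d_j)^{1+\beta}\sup_{I\in\Delta_i,\ I<E}e^{-s/2}\lesssim\omega(E)\,q^{2(j-i)} .
\]
For the last step, use $d_i/d_j=2^{i-j}$ if $j\le1$; use $s\ge j-i-1$ if $i\ge1$; and use $d_i=2^{i-1}$ and $s\ge j-1$ if $i\le0<j$. This gives \eqref{eq:block}.

In the remaining case, $\beta<0$, $c_j=a_j^*(w)$ and $i\in\{j-1,j\}$. Then $I\ge d_j/2$ and $s<2d_j$. So $\omega(E)^{-1/2}k_E(I)$ is bounded by a constant times the convolution kernel $d_j^{-1/2}\ell(s/d_j)\one_{0<s<2d_j}$, whose $L^1$ norm is $\approx d_j^{1/2}$. Young's inequality gives \eqref{eq:block} again.

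By Minkowski's inequality and Young's inequality for sequences,
\[
\langle A[w]\psi,\psi\rangle\lesssim\sum_jc_j\Big(\sum_{i\le j}q^{j-i}\|\psi_i\|\Big)^2\lesssim\sup_jc_j\;\|\psi\|^2 .
\]

\noindent\emph{Proof of {\rm(b)} and of the bounds in {\rm(c)}.} Let $E=I+J\in\Delta_j$ with $j\ge1$. Since the law is moderate,
\[
\sqrt{\varphi(I)\varphi(J)}\,e^{-E/2}\lesssim e^{-j/4}\,\omega(E)\sqrt{\ell(I)\ell(J)}.
\]
If $\beta\ge0$, then $\ell\le1$, and Schur's test gives $\|H[w\one_{\Delta_j}]\|\lesssim e^{-j/4}a_j(w)$. For any $\beta>-1$, the Hilbert--Schmidt norm of this operator is $\lesssim je^{-j/4}a_j^*(w)$. Both bounds can be summed over $j\ge1$. Similarly, if $\beta\ge0$ and $E\in\Delta_j$, then $\|\Pi_1k_E\|^2\lesssim e^{-j/4}\omega(E)$, which gives the other bound in (c).

We may now assume that $w$ vanishes on $[1,\infty)$. Let $I\in\Delta_i$ and $J\in\Delta_l$ with $i\le l\le0$. Then $E=I+J\in\Delta_l\cup\Delta_{l+1}$, and the kernel of $H[w]$ is $\approx w(E)\omega(E)2^{-(l-i)\beta/2}$. By Schur's test, the norm of this block is
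\[
\lesssim2^{-(l-i)\beta/2}\big(a_l(w)+a_{l+1}(w)\big),
\]
while its Hilbert--Schmidt norm is
\[
\lesssim2^{-(l-i)(\beta+1)/2}\big(a^*_l(w)+a^*_{l+1}(w)\big).
\]
The first bound decays geometrically in $l-i$ if $\beta>0$, and the second if $\beta>-1$. As the kernel is symmetric, we get $\|H[w]\|\lesssim\sup c_j$ in both cases. If $\beta=0$, Schur's test gives $\|H[w\one_{[\eps,1)}]\|\lesssim\int_\eps^1w\le C_\eps\sup a_j(w)$.

\smallskip
\noindent\emph{Compactness.} By the bounds just proved, we may discard the intervals $\Delta_j$ with $|j|$ large. When $c_j=a_j(w)$, we may then replace $w$ by $\min(w,N)$. So it suffices to treat a bounded $w$ supported in some $[1/N,N]$. Then $H[w]$ is Hilbert--Schmidt. Moreover $A[w]=W^*W$, where $W$ has the kernel
\[
\sqrt{w(E)}\,k_E(I)\le C\big(I^{\beta/2}+(E-I)^\beta\big)\one_{0<I<E\le N}.
\]
The right-hand side is a square integrable kernel plus an integrable convolution kernel on a bounded interval. It defines a compact operator, so $W$ is compact by Lemma~\ref{lem:pos}.
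\end{proof}

For the lower bounds, let $h_j=\one_{(0,2^j)}$ if $j\le0$, and $h_j=\one_{(j-1,\infty)}$ if $j\ge1$. These functions are monotone on $(0,\infty)$. Let $\tilde\psi_j=\sqrt\varphi\,e^{-I/2}h_j$ and $\hat\psi_j=\tilde\psi_j/\|\tilde\psi_j\|$.

\begin{lemma}\label{lem:low}
If $j\le0$, or if the law is regular, then $a_j(w)\lesssim\langle A[w]\hat\psi_j,\hat\psi_j\rangle$. For a moderate law and $j\ge1$, we have $a_j(w)\lesssim e^{j/8}\langle A[w]\hat\psi_j,\hat\psi_j\rangle$.
\end{lemma}

\begin{proof}
For $E\in\Delta_j$, we bound from below
\[
\langle k_E,\tilde\psi_j\rangle^2=\frac{e^{-E}}{\Psi(E)}\Big(\int_0^Eh_j(I)\,\varphi(I)\varphi(E-I)\,\dd I\Big)^2 .
\]
If $j\le0$, this equals $e^{-E}\Psi(E)\approx E^{2\beta+1}$, while $\|\tilde\psi_j\|^2\approx E^{\beta+1}$. If $j\ge1$, we keep only $I\in(E-\frac12,E-\frac14)$. For a regular law, this gives $\langle k_E,\tilde\psi_j\rangle^2\gtrsim e^{-E}\varphi(E)^2/\Psi(E)$, while $\|\tilde\psi_j\|^2\lesssim e^{-E}\varphi(E)$. In both cases $\langle k_E,\hat\psi_j\rangle^2\gtrsim\omega(E)$, and we integrate against $w$ on $\Delta_j$. For a moderate law, the last two estimates hold up to factors $C_\eps e^{\eps j}$, for any $\eps>0$.
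\end{proof}

\subsection{Comparison of the gain and loss parts}

In this subsection, $B$ is of invariant type. We first compare the kinetic weights.

\begin{lemma}\label{lem:zw}
For every $n$, we have $z_n\le4e^{-n^2/4}\sum_{m=0}^{2n+1}w_m$.
\end{lemma}

\begin{proof}
We have $\int_0^\pi B\sin\theta\,\dd\theta=\int_0^{\pi/2}B^s\sin\theta\,\dd\theta$. If $\theta\le\pi/2$ and $2n\le\rho<2n+2$, then $e^{-\rho^2/8}\le e^{-n^2/4}e^{-P^2/8}$. Moreover $(\rho,\theta)\in S_m$ for some $m\le2n+1$, and $(1+m)^2\le4(1+n)^2$.
\end{proof}

The next lemma is the key to necessity. It relies on a classical rearrangement inequality \cite[Chapter X]{HLP}, whose short proof we recall.

\begin{lemma}\label{lem:rear}
Let $g=\M^{1/2}f$ with $f(v,I)=\chi(|v|)\,h(I)$, where $\chi$ and $h$ are nonnegative, bounded and monotone. Then
\[
\langle K^-g,g\rangle\le\tfrac12\langle K^+g,g\rangle .
\]
\end{lemma}

\begin{proof}
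Let $X$ and $Y$ be real random variables with the same symmetric distribution, and let $\Phi\ge0$ be bounded and monotone. Then
\begin{equation}\label{eq:rear}
\mathbb E\big[\Phi(X)\Phi(-X)\big]\le\mathbb E\big[\Phi(X)\Phi(Y)\big].
\end{equation}
Indeed, by writing $\Phi=\int_0^\infty\one_{\Phi>t}\,\dd t$, it suffices to consider two superlevel sets $Z_1$, $Z_2$ of $\Phi$. The half-lines $Z_1$ and $-Z_2$ are either disjoint or cover $\R$. Hence
\[
\mathbb P(X\in Z_1,\,-X\in Z_2)=\big(\mathbb P(X\in Z_1)+\mathbb P(Y\in Z_2)-1\big)_+\le\mathbb P(X\in Z_1,\,Y\in Z_2).
\]

As $B$ is of invariant type,
\[
\dd\lambda=e^{-|V|^2-\rho^2/4-E}\,\Psi(E)\,B(\rho,\theta,E)\,\rho^2\;\dd V\,\dd\rho\,\dd\Theta\,\dd\sigma\,\dd E\,\dd p_E(I)\,\dd p_E(I').
\]
Fix $|V|$, $\rho$, $\Theta$, $\sigma$ and $E$. Then $V/|V|$ is uniform, $I$ and $I'$ have the law $p_E$, and these three variables are independent.

The variables $X=V\cdot\Theta$ and $Y=V\cdot\sigma$ have the same symmetric distribution. The values of $\chi$ at $|v|$, $|v_*|$, $|v'|$, $|v'_*|$ are $\Phi(X)$, $\Phi(-X)$, $\Phi(Y)$, $\Phi(-Y)$, for the monotone function
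\[
\Phi(x)=\chi\Big(\big(|V|^2+\tfrac14\rho^2+\rho x\big)_+^{1/2}\Big).
\]
The same is true of the values of $h$ at $I$, $I_*$, $I'$, $I'_*$, with $X=I-E/2$, $Y=I'-E/2$ and $\Phi(x)=h(E/2+x)$. Multiplying the two inequalities \eqref{eq:rear} and integrating, we get $\int ff_*\,\dd\lambda\le\int ff'\,\dd\lambda$. Replacing $Y$ by $-Y$ in both gives $\int ff_*\,\dd\lambda\le\int ff'_*\,\dd\lambda$. We conclude with \eqref{eq:forms}.
\end{proof}

Lemma~\ref{lem:rear} applies to the unit vectors $G_{n,j}=u_n\otimes\hat\psi_j$. Together with \eqref{eq:lower}, it gives
\begin{equation}\label{eq:test}
q_{n,j}:=\langle KG_{n,j},G_{n,j}\rangle\ge\tfrac12\langle K^+G_{n,j},G_{n,j}\rangle\gtrsim\langle A[w_n]\hat\psi_j,\hat\psi_j\rangle .
\end{equation}
In view of their supports, the $G_{n,j}$ tend weakly to $0$ as $n+|j|\to\infty$. Hence $q_{n,j}\le\|K\|$, and $q_{n,j}\to0$ if $K$ is compact.

\subsection{Conclusion}

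We write $K^\pm_{<\eps}$ and $K^\pm_{\ge\eps}$ for the operators associated with $B\one_{E<\eps}$ and $B\one_{E\ge\eps}$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:test} and Lemma~\ref{lem:low}, $a_{n,j}\lesssim q_{n,j}$. So $\sup a_{n,j}\lesssim\|K\|$, and $a_{n,j}\to0$ if $K$ is compact.

Conversely, let $c_{n,j}=a_{n,j}$ in case (i), and $c_{n,j}=a_{n,j}^*$ in case (ii). By Lemma~\ref{lem:up}(a) and Theorem~\ref{th:red}(i), $\|K^+\|\lesssim\sup c_{n,j}$, and $K^+$ is compact if $c_{n,j}\to0$. By Lemma~\ref{lem:zw}, the corresponding quantities for $z_n$ are at most $4e^{-n^2/4}\sum_{m\le2n+1}c_{m,j}$. They are therefore $\lesssim\sup c_{n,j}$, and they tend to $0$ if the $c_{n,j}$ do. Lemma~\ref{lem:up}(b) then gives the same two conclusions for $K^-$. This proves (ii), and (i) when $\beta>0$.

Let $\beta=0$. The same argument shows that $\|K^-_{\ge\eps}\|\le C_\eps\sup a_{n,j}$, and that $K^-_{\ge\eps}$ is compact if $a_{n,j}\to0$. The kernel of $H[z_n\one_{(0,\eps)}]$ is $\approx z_n(I+J)\one_{I+J<\eps}$. By Theorem~\ref{th:red}(i) and Lemma~\ref{lem:feff},
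\[
\|K^-_{<\eps}\|\approx F(\eps).
\]
This gives the upper bound on $\|K\|$ and the sufficiency of the two conditions. Next,
\[
F(1)\lesssim\|K^-\|\le\|K\|+\|K^+\|\lesssim\|K\|.
\]
Finally, if $K$ is compact, then $a_{n,j}\to0$, so $K^+$ and $K^-=K^+-K$ are compact. Since $I\le E$ and $\Pi_\eps\to0$ strongly, $F(\eps)\lesssim\|\Pi_\eps K^-\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}{\rm(ii)}]
Assume that $K$ is compact, so that the $q_{n,j}$ are bounded and tend to $0$. By \eqref{eq:test} and Lemma~\ref{lem:low}, $a_{n,j}\lesssim q_{n,j}$ for $j\le0$, and $a_{n,j}\lesssim e^{j/8}q_{n,j}$ for $j\ge1$. Lemma~\ref{lem:up}(a) and Proposition~\ref{prop:red} show that $K^+_{<1}$ is compact.

By Lemmas~\ref{lem:up}(c) and \ref{lem:zw}, the operators $\Pi_1A[w_n\one_{[1,\infty)}]\Pi_1$ and $H[z_n\one_{[1,\infty)}]$ are compact. Up to a constant, their norms are respectively at most
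\[
\sum_{j\ge1}e^{-j/8}q_{n,j}\qquad\text{and}\qquad e^{-n^2/4}\sum_{m\le2n+1}\sum_{j\ge1}e^{-j/8}q_{m,j},
\]
which tend to $0$ as $n\to\infty$. By Proposition~\ref{prop:red}, $\Pi_1K^+_{\ge1}\Pi_1$ and $K^-_{\ge1}$ are compact. Hence so is
\[
K^-_{<1}=\Pi_1K^-_{<1}\Pi_1=\Pi_1\big(K^+_{<1}+K^+_{\ge1}-K^-_{\ge1}-K\big)\Pi_1 .
\]
Thus $K^-$ and $K^+=K+K^-$ are compact. The converse is obvious.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Here $w_n(E)=\zeta_nE^{\gamma/2}$ with $0<\zeta_n<\infty$. Under \eqref{eq:powerlaw}, we have $\Psi(E)\approx E^{2\beta_2+1}$ for $E\ge1$. Hence $a_{n,j}\approx a^*_{n,j}\approx\zeta_n\tau_j$, where
\[
\tau_j=2^{j(\gamma/2+\beta_1+1)}\ \text{ for }j\le0,\qquad\tau_j=j^{\gamma/2-\beta_2-1}\ \text{ for }j\ge1 .
\]
By Theorem~\ref{th:main}(ii), $K$ is bounded if and only if both sequences are bounded, and compact if and only if both tend to $0$. The conditions on $\gamma$ follow.

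For $n\ge1$ and fixed $\theta$, the section of $S_n$ is an interval contained in $[n,4n]$, of length between $1$ and $2$. Since $\theta/\pi\le\sin\frac\theta2\le\theta/2$,
\[
n^\alpha\Lambda(1/n)\lesssim\zeta_n\lesssim n^\alpha\int_0^\pi e^{-n^2\theta^2/80}\,\dd\Lambda(\theta)=\frac1{40}\int_0^\infty n^\alpha\Lambda(s/n)\,s\,e^{-s^2/80}\,\dd s .
\]
If $\alpha\le0$, then $\zeta_n\to0$ by dominated convergence, and $\Lambda(t)=o(t^\alpha)$ always holds. If $\alpha>0$, the monotonicity of $\Lambda$ and dominated convergence show that $\zeta_n=O(1)$ if and only if $\Lambda(t)=O(t^\alpha)$, and that $\zeta_n\to0$ if and only if $\Lambda(t)=o(t^\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
We use Theorem~\ref{th:main}(ii) and the estimates of the previous proof, with $b=1$, so that $\Lambda(t)\approx t^2$ near $0$. If $\gamma\ge0$, then $B\approx\rho^\gamma+E^{\gamma/2}$. Both $a_{n,j}$ and $a^*_{n,j}$ are then comparable to the sum of the contributions of the two terms, which gives the result, including the case $\gamma=2$.

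If $-(2\beta_1+5)<\gamma<0$, write $\gamma=\alpha+\gamma'$ with $-3<\alpha\le0$ and $-2(\beta_1+1)<\gamma'\le0$. Then $B\lesssim\rho^\alpha E^{\gamma'/2}$, so $K$ is compact. If $\gamma\le-(2\beta_1+5)$, integrating over $\rho<\sqrt E$ gives $w_0(E)\gtrsim E^{(\gamma+3)/2}$ for $E<1$. Hence $a_{0,j}\gtrsim1$ for $j\le0$, and $K$ is not compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dom}]
Let $\bar\varphi(I)$ equal $I^{\beta_1}$ on $(0,1]$ and $I^{\beta_2}$ on $[1,\infty)$, and let $\bar\Psi$ be the corresponding convolution. By \eqref{eq:adm}, $\varphi\lesssim\bar\varphi$ and $\bar\Psi\le C_a(1+E)^{2a}\Psi$. So, up to a constant, the kernels $A_n$ and $H_n$ are bounded by those of the regular law $\bar\varphi$ with the cross section
\[
\sum\rho^\alpha b(\theta)\big(E^{\gamma/2}+E^{\gamma/2+2a}\big).
\]
For small $a$, each term satisfies \eqref{eq:range}, so the associated $a^*_{n,j}$ tend to $0$. We conclude by Theorems~\ref{th:main}(ii) and \ref{th:red}(i), and Lemma~\ref{lem:pos}.

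Assume now \eqref{eq:BBS}. By \eqref{eq:sym}, it also holds with $\varphi(I')$ in place of $\varphi(I'_*)$. One of $I'$, $I'_*$ lies in $[E/2,E]$, and
\[
\Psi(E)\le2\,\mu[0,E]\sup_{[E/2,E]}\varphi\le C_a(1+E)^a\,\mu[0,E]\inf_{[E/2,E]}\varphi .
\]
Hence $B$ is at most $C_aE^{\gamma/2}(1+E)^a$ times the kinetic factor in \eqref{eq:BBS}. Each term of that factor has the form $\rho^\alpha(\sin\theta)^{-s}$ with $\alpha>-3$, $s<2$ and $\alpha+s<2$. Since $0\le\gamma<2$, the first part applies for small $a$.
\end{proof}

\appendix

\section{The monatomic case}

Let $B=B(\rho,\theta)\ge0$ satisfy $\int BMM_*\,\dd v\,\dd v_*\,\dd\sigma<\infty$. Let $K^m$ be the integral part of the linearized monatomic operator, acting on $L^2(\R^3)$. The $w_n$ of Section~\ref{S:main} are now numbers.

\begin{theorem}
We have $\|K^m\|\approx\sup_nw_n$, and $K^m$ is compact if and only if $w_n\to0$. In particular, for $B=\rho^\alpha b(\theta)$ with $\alpha>-3$ and $\Lambda(\pi)<\infty$, it is compact if and only if $\Lambda(t)=o(t^\alpha)$ as $t\to0$.
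\end{theorem}

\begin{proof}
Delete the internal variables in Propositions~\ref{prop:form} and \ref{prop:red}. The operators $A_n$ and $H_n$ become the numbers $w_n$ and $z_n$. With Lemma~\ref{lem:zw}, this gives the upper bound and sufficiency. Lemmas~\ref{lem:rear} and \ref{lem:vel} give $\langle K^mu_n,u_n\rangle\gtrsim w_n$. Since $u_n$ tends weakly to $0$, the lower bound and necessity follow. The last assertion is the estimate of $\zeta_n$ in the proof of Corollary~\ref{cor:power}.
\end{proof}

\section{Three examples}\label{A:ex}

Throughout this appendix $\varphi=1$, so that $\beta=0$. The cross sections vanish for $\rho\ge1$, so only the index $n=0$ occurs.

\subsection{The condition on $F$ is not redundant}
Let
\[
B=\one_{\rho<1}\,w(E),\qquad w=\sum_{i\ge1}i^{-1/4}\,4^i\,\one_{[2^{-i},\,2^{-i}+4^{-i})}.
\]
Then $a_{0,1-i}\approx i^{-1/4}$ for $i\ge1$, so $K^+$ is compact. Take $t=4^{-N}$. The terms with $N\le i\le2N$ are supported in distinct intervals $[kt,(k+1)t)$ with $k\ge1$. Hence $\F(w)^2\ge\sum_{i=N}^{2N}i^{-1/2}$ for every $N$. So $F(1)=\infty$, and $K$ is unbounded.

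\subsection{General cross sections encode arbitrary kernels}
Let $k\ge0$ be any symmetric integrable kernel on $(1,2)^2$, extended by $0$, and let
\[
B=\one_{\rho<1}\,\one_{10<E<11}\,\big(k(I,I')+k(I_*,I'_*)\big).
\]
Then $K$ is compact if and only if $k$ defines a compact operator on $L^2(1,2)$.

Indeed, compress the operators to $I\in(1,2)$. There $K^-$ vanishes, and the kernel of $A_0$ is $\approx k$. Proposition~\ref{prop:red} and Lemma~\ref{lem:pos} give one implication. Conversely, if $k$ is compact, then $k_1(I)=\int k(I,J)\,\dd J$ is in $L^2$, while $k_2(t)=\int k(x,x+t)\,\dd x$ is in $L^1$. The kernels $A_0$ and $H_0$ are supported in $(0,11)^2$, where they are
\[
\lesssim k(I,J)+k_2(I-J)+k_1(I)+k_1(J).
\]
They are therefore compact, and so is $K$.

\subsection{For general cross sections, cancellations occur}
We construct $B$ such that $K$ is compact while $K^+$ and $K^-$ are unbounded. Let $0<\delta\le\frac1{16}$ and $Z=(1,1+\delta)$. Let $\mathrm{Sym}$ denote the sum over the eight permutations generated by $I\leftrightarrow I_*$, by $I'\leftrightarrow I'_*$, and by the exchange of the two pairs. Set
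\begin{align*}
b_1&=\delta^{-1}\,\mathrm{Sym}\big[\one_Z(I)\one_Z(I_*)\one_{(1/4,1/2)}(I')\big],&\phi_1(\rho)&=4\delta^{-3}\rho^{-1}(\delta-\rho)_+,\\
b_2&=\delta^{-1}\,\mathrm{Sym}\big[\one_Z(I)\one_Z(I')\one_{(10,11)}(E)\big],&\phi_2(\rho)&=\delta^{-3}\one_{\rho<\delta}.
\end{align*}
For the cross section $\phi_ib_i$, Proposition~\ref{prop:form} gives $K^+=16\pi^2\,V_i^+\otimes A^{(i)}$ and $K^-=16\pi^2\,V_i^-\otimes H^{(i)}$. Here $V_i^\pm=\int T_{\rho,\theta}\,e^{-P^2/8}\phi_i\,\dd\mm^\pm$, and $A^{(i)}$, $H^{(i)}$ are defined as $A_n$, $H_n$, with $b_i$ in place of $w_n$, $z_n$.

Let $R$ be the projection with kernel $\delta^{-1}\one_{Z\times Z}$. To compute the internal kernels, we fix two of the four energies and integrate in the remaining free variable. Unless the two fixed energies are the two constrained to $Z$, this variable runs over a set of length at most $\delta$. The result is then bounded, and supported in a set of area $O(\delta)$. Hence, for some constants $c_1,c_2>0$ and in Hilbert--Schmidt norm,
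\[
H^{(1)}=c_1R+O(\delta^{1/2}),\qquad A^{(2)}=c_2R+O(\delta^{1/2}),\qquad A^{(1)},\,H^{(2)}=O(\delta^{1/2}).
\]

The four measures $\phi_i\mm^\pm$ have mass $\approx1$. By Lemma~\ref{lem:vel}, $\|V_i^\pm\|\approx1$. For $\rho<\delta$, replacing $M(\xi)=M(v-y_+)$ by $M(v)$ changes $T_{\rho,\theta}$ by $O(\delta)$ in norm, and produces a form depending on $P$ only. By \eqref{eq:mP}, the measures $\phi_2\mm^+$ and $\phi_1\mm^-$ have the same image $4\delta^{-3}P(\delta-P)_+\,\dd P$. Hence $\|V_2^+-V_1^-\|=O(\delta)$.

For $B_\delta=c_2\phi_1b_1+c_1\phi_2b_2$, we thus have $\|K\|=O(\delta^{1/2})$ and $\|K^-\|\gtrsim1$. The mass of $\lambda$ is $O(\delta)$, and $K$ is compact by Theorem~\ref{th:red}(i). Then $B=\sum_{i\ge1}i\,B_{16^{-i}}$ satisfies \eqref{eq:sym} and \eqref{eq:cutoff}. Its operator $K$ is a norm-convergent sum of compact operators, whereas $K^-$, and hence $K^+$, is unbounded.

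\section{Auxiliary lemmas}

The first lemma is classical, see \cite{DF} for a general theory. We include a proof for convenience.

\begin{lemma}\label{lem:pos}
Let $A$ be a compact operator on $L^2$ of a $\sigma$-finite measure space, with kernel $a\ge0$.
\begin{enumerate}
\item[(a)] If kernels $0\le a_N\le a$ tend to $0$ almost everywhere, the corresponding operators $A^N$ tend to $0$ in norm.
\item[(b)] Every kernel $0\le a'\le a$ defines a compact operator.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u>0$ with $\|u\|=1$. For $f\ge0$ with $\|f\|\le1$, the set $Z=\{f>Lu\}$ satisfies $\int_Zu^2\le L^{-2}$. So $f\one_Z$ tends weakly to $0$ as $L\to\infty$, uniformly in $f$. By compactness, $\eps_L=\sup_f\|A(f\one_Z)\|\to0$. Since $f\le Lu+f\one_Z$, we get $\|A^N\|\le L\|A^Nu\|+\eps_L$. Moreover $\|A^Nu\|\to0$ by dominated convergence, which proves (a). For (b), the kernel $\min(a',N\,u\otimes u)$ is square integrable, and (a) applies to the remainder.
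\end{proof}

The second lemma is a continuous version of the following theorem of C.~Fefferman, proved in \cite{SS}; see also \cite{Bon}. There is an absolute constant $C$ such that, for every sequence $b_l\ge0$ with $b_0=0$ and every $\Phi$ in the Hardy space $H^1$ of the disc,
\begin{equation}\label{eq:feff}
\sum_lb_l\,|\widehat\Phi(l)|\le C\,\|\Phi\|_{H^1}\,\sup_{m\ge1}\bigg[\sum_{k\ge1}\Big(\sum_{km\le l<(k+1)m}b_l\Big)^2\bigg]^{1/2}.
\end{equation}
Applied to products of two functions of $H^2$, this bounds the norm of the matrix $(b_{i+l})_{i,l\ge0}$ on $\ell^2$ by $C$ times the same supremum.

\begin{lemma}\label{lem:feff}
For $w\ge0$, the operator $\Gamma$ with kernel $w(I+J)$ on $L^2(\R_+)$ satisfies $\|\Gamma\|\approx\F(w)$.
\end{lemma}

\begin{proof}
Let $\psi=(2t)^{-1/2}\one_{(0,2t)}$. For $k\ge1$ and $I\in((k-1)t,kt)$, we have $\Gamma\psi(I)\ge(2t)^{-1/2}\int_{kt}^{(k+1)t}w$. Hence $\|\Gamma\|^2\ge\F(w)^2/2$.

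For the converse, by monotone convergence, we may assume that $w$ is bounded with compact support in $(0,\infty)$. Let $b_l=\int_{lt}^{(l+1)t}w$, so that $b_0=0$ for small $t$. In the orthonormal family $t^{-1/2}\one_{(it,(i+1)t)}$, $i\ge0$, the matrix entries of $\Gamma$ are nonnegative and at most $b_{i+l}+b_{i+l+1}$. By \eqref{eq:feff}, this compression of $\Gamma$ has norm $\lesssim\F(w)$. The projections onto these families tend strongly to the identity as $t\to0$, which ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be1} N.~Bernhoff. Linearized Boltzmann collision operator: I. Polyatomic molecules modeled by a discrete internal energy variable and multicomponent mixtures. arXiv:2201.01365.

\bibitem{Be2} N.~Bernhoff. Linearized Boltzmann collision operator: II. Polyatomic molecules modeled by a continuous internal energy variable. arXiv:2201.01377.

\bibitem{BBCG} N.~Bernhoff, L.~Boudin, M.~\v{C}oli\'c, and B.~Grec. Compactness of linearized Boltzmann operators for polyatomic gases. arXiv:2407.11452.

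\bibitem{Bon} F.~F. Bonsall. Boundedness of Hankel matrices. \emph{J. London Math. Soc. (2)}, 29:289--300, 1984.

\bibitem{BBG} T.~Borsoni, M.~Bisi, and M.~Groppi. A general framework for the kinetic modelling of polyatomic gases. \emph{Comm. Math. Phys.}, 393:215--266, 2022.

\bibitem{BBS} T.~Borsoni, L.~Boudin, and F.~Salvarani. Compactness property of the linearized Boltzmann operator for a polyatomic gas undergoing resonant collisions. \emph{J. Math. Anal. Appl.}, 517(1):126579, 2023. arXiv:2204.10551.

\bibitem{BBSc} T.~Borsoni, L.~Boudin, and F.~Salvarani. Corrigendum to \cite{BBS}. \emph{J. Math. Anal. Appl.}

\bibitem{BGPS} L.~Boudin, B.~Grec, M.~Pavi\'c, and F.~Salvarani. Diffusion asymptotics of a kinetic model for gaseous mixtures. \emph{Kinet. Relat. Models}, 6:137--157, 2013.

\bibitem{BRS} L.~Boudin, A.~Rossi, and F.~Salvarani. A kinetic model of polyatomic gas with resonant collisions. HAL preprint hal-03629556, 2022.

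\bibitem{BST} S.~Brull, M.~Shahine, and P.~Thieullen. Fredholm property of the linearized Boltzmann operator for a polyatomic single gas model. \emph{Kinet. Relat. Models}, 17:234--252, 2024.

\bibitem{DF} P.~G. Dodds and D.~H. Fremlin. Compact operators in Banach lattices. \emph{Israel J. Math.}, 34:287--320, 1979.

\bibitem{Dra} H.~B. Drange. The linearized Boltzmann collision operator for cut-off potentials. \emph{SIAM J. Appl. Math.}, 29:665--676, 1975.

\bibitem{GP} I.~M. Gamba and M.~Pavi\'c-\v{C}oli\'c. On the Cauchy problem for Boltzmann equation modeling a polyatomic gas. \emph{J. Math. Phys.}, 64:013303, 2023.

\bibitem{Grad} H.~Grad. Asymptotic theory of the Boltzmann equation, II. In \emph{Rarefied Gas Dynamics, Vol.~I}, pages 26--59. Academic Press, 1963.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya. \emph{Inequalities}. Cambridge University Press, 1934.

\bibitem{Hil} D.~Hilbert. Begr\"undung der kinetischen Gastheorie. \emph{Math. Ann.}, 72:562--577, 1912.

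\bibitem{LS} C.~D. Levermore and W.~Sun. Compactness of the gain parts of the linearized Boltzmann operator with weakly cutoff kernels. \emph{Kinet. Relat. Models}, 3:335--351, 2010.

\bibitem{MS} C.~Mouhot and R.~M. Strain. Spectral gap and coercivity estimates for linearized Boltzmann collision operators without angular cutoff. \emph{J. Math. Pures Appl.}, 87:515--535, 2007.

\bibitem{Muck} B.~Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.}, 44:31--38, 1972.

\bibitem{SS} W.~T. Sledd and D.~A. Stegenga. An $H^1$ multiplier theorem. \emph{Ark. Mat.}, 19:265--270, 1981.

\end{thebibliography}

\end{document}
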